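\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Duality for the geometric lemma]{A short proof of the duality for the geometric lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be standard parabolic subgroups of a $p$-adic reductive group $G$. A theorem of K.~Y.~Chan says that the filtrations defined by $P\backslash G/Q$ and by $P\backslash G/Q^-$ on Jacquet modules of induced representations are dual to each other under the Bernstein--Casselman pairing. We give a short proof, for an arbitrary smooth inducing representation. One inclusion is formal. The other is a support property of canonical lifts, which follows from linear algebra when the inducing representation is irreducible, and then in general by functoriality. The proof uses neither Richardson varieties nor the description of the subquotients in the geometric lemma.
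\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is the group of rational points of a connected reductive group over a non-Archimedean local field of any characteristic. Representations are smooth and complex, induction and Jacquet functors are normalized, and $\pi^\vee$ is the smooth dual of $\pi$.

The geometric lemma \cite{BZ77} filters the Jacquet module of an induced representation according to double cosets. The canonical pairing identifies the dual of a Jacquet module with the opposite Jacquet module of the dual. Casselman \cite{Ca95} constructed this pairing for admissible representations. Bernstein \cite{Be92} extended it to all smooth ones, and this extension is equivalent to his second adjointness theorem.

Chan \cite{Ch24} proved that the two constructions are compatible. Here is the setting. Let $P=LU_P$ and $Q=MU$ be standard parabolic subgroups, with Levi subgroups $L$ and $M$, and let $Q^-=MU^-$ be opposite to $Q$. For a smooth representation $\sigma$ of $L$, put
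\[
\pi=\Ind_P^G\sigma,\qquad \lambda=\Ind_P^G(\sigma^\vee)\cong\pi^\vee .
\]
Let $W$, $W_P$, $W_Q$ be the relative Weyl groups of $G$, $L$, $M$. List the minimal length representatives $u_1,\dots,u_r$ of $W_P\backslash W/W_Q$ in any order of non-decreasing length, and set
\[
\mathcal O_i=\bigcup_{j\geq i}P\dot u_jQ,\qquad
\mathcal O_i^-=\bigcup_{j\leq i}P\dot u_jQ^- .
\]
Let $\mathcal J_i\subset\pi_U$ be the image of the functions supported in $\mathcal O_i$, and let $\mathcal J_i^-\subset\lambda_{U^-}$ be the image of the functions supported in $\mathcal O_i^-$.

\begin{theorem}[Chan {\cite[Theorems 1.1 and 7.6]{Ch24}}]\label{thm main}
For $0\leq i\leq r$, the Bernstein--Casselman isomorphism $\lambda_{U^-}\cong(\pi_U)^\vee$ carries $\mathcal J_i^-$ onto the annihilator of $\mathcal J_{i+1}$.
\end{theorem}

For $P=Q$ and $i=1$, this recovers the description of the second adjunction by Bezrukavnikov and Kazhdan \cite{BK15}, as explained in \cite[Section 8.2]{Ch24}.

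Our contribution is a simpler proof. The argument in \cite{Ch24} first studies an order-reversing bijection between double cosets in $W$, and determines when opposite Bruhat cells meet, following Deodhar's work \cite{De85} on Richardson varieties. It then builds lifts with prescribed supports, one double coset at a time, from the integral formula for the subquotients and Jacquet's lemma for $\sigma$. It ends with a non-degeneracy argument at each step of the filtration. We keep Chan's idea of controlling the supports of canonical lifts (compare \cite[Proposition 7.4]{Ch24} with Proposition \ref{prop support}), but we need none of these steps and use no result of \cite{Ch24}.

In outline, put $Z=G-\mathcal O_{i+1}$ and $Y=G-\mathcal O_i^-$, and let $K$ be a small open compact subgroup. The set $YK$ does not meet $Z$, and this alone shows that $\mathcal J_i^-$ contains the annihilator of $\mathcal J_{i+1}$. For the converse, let $t$ be the Hecke operator of a strictly dominant element. If $f\in\pi^K$ vanishes on $Z$, then $t^mf$ is supported in $YK$ for large $m$. When $\sigma$ is irreducible, the canonical lift of the image of $f$ is a linear combination of these $t^mf$, so it too is supported in $YK$. This last statement is functorial in $\sigma$, and therefore holds for every $\sigma$.

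Besides basic structure theory and the results that define the pairing, we quote two textbook facts: irreducible representations are admissible, and they separate the elements of the Hecke algebra. The individual devices are also classical. The limit in Lemma \ref{lem cells} is the one behind the Bia\l ynicki-Birula decomposition \cite{BB73}. Lemma \ref{lem epsilon}(2) is a form of Fitting's lemma, which underlies Casselman's construction \cite[Section 4.1]{Ca95}. Testing an identity on irreducible representations is a standard method in Bernstein's theory \cite{Be92}.

Section \ref{s cells} contains what we need about double cosets, and Section \ref{s pairing} recalls the pairing. The support property is proved in Section \ref{s lifts}, and Theorem \ref{thm main} in Section \ref{s matching}.

\section{Bruhat cells and opposite cells}\label{s cells}

\subsection{Notations}
Let $A_0$ be the maximal split torus and $B$ the minimal parabolic subgroup that define the standard parabolic subgroups. Let $M_0\subset B$ be the centralizer of $A_0$. For $w\in W$, choose a representative $\dot w$ in the normalizer of $A_0$. The double cosets $P\dot wQ$ and $P\dot wQ^-$ depend only on $W_PwW_Q$. The Bruhat decomposition \cite[21.15, 21.16]{Bo91} and its right translate by the longest element of $W$ give
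\begin{equation}\label{eq bruhat}
G=\bigsqcup_{j=1}^rP\dot u_jQ=\bigcup_{j=1}^rP\dot u_jQ^- .
\end{equation}

\subsection{Open compact subgroups}
Fix $a\in A_0$, central in $M$ and strictly dominant: $|\alpha(a)|<1$ for all roots $\alpha$ of $A_0$ in $U$. For an open compact subgroup $K$ of $G$, put $K^+=K\cap U$, $K_M=K\cap M$ and $K^-=K\cap U^-$. We call $K$ \emph{good} if
\[
K=K^+K_MK^-=K^-K_MK^+,\qquad aK^+a^{-1}\subset K^+,\qquad a^{-1}K^-a\subset K^- .
\]
There are arbitrarily small good subgroups \cite[Proposition 1.4.4]{Ca95}. As $n\to\infty$, the groups $a^{-n}K^+a^n$ increase and exhaust $U$, and $a^{-n}ua^n\to1$ for every $u\in U^-$.

\subsection{Closed unions of cells}
The first lemma is standard, and is part of the setup of the geometric lemma.

\begin{lemma}\label{lem closed}
The set $Z_i=\bigcup_{j\leq i}P\dot u_jQ$ is closed in $G$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the cells $B\dot vB$ such that $v\leq u_j$ in the Bruhat order for some $j\leq i$. It is closed by \cite[Theorem 21.26]{Bo91}. If $v<u_j$, the minimal element of $W_PvW_Q$ is shorter than $u_j$, so it is $u_k$ with $k<j$. Hence $Z_i=PCQ$. By the Iwasawa decomposition, $P=P_0B$ and $Q=BQ_0$ with $P_0$ and $Q_0$ compact. So $Z_i=P_0CQ_0$ is closed.
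\end{proof}

From now on, $Z$ is any closed subset of $G$ with $PZQ=Z$, and
\[
Y=G-ZQ^- .
\]
Note that $PYQ^-=Y$.

\begin{lemma}\label{lem cells}
Let $K$ be a good subgroup.
\begin{enumerate}
\item The double coset $P\dot wQ^-$ lies in $ZQ^-$ if $\dot w\in Z$, and lies in $Y$ otherwise.
\item $Z\cap YK=\emptyset$.
\item The open sets $YKa^n$ increase with $n$ and cover $G-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first case is clear. Suppose that $P\dot wQ^-=P\dot wU^-M$ does not lie in $Y$. Then it meets $Z$, so $\dot wu\in Z$ for some $u\in U^-$. Since $\dot wa^{-n}\dot w^{-1}\in M_0\subset P$ and $a\in Q$, the set $Z$ contains $\dot wa^{-n}ua^n$ for all $n$. As $Z$ is closed, it contains the limit $\dot w$.

(2) The set $ZK=ZK^+K_MK^-=ZK^-$ lies in $ZQ^-$, so it does not meet $Y$.

(3) We have $YK=YK^-K_MK^+=YK^+$ and $Y=Ya^{-n}$, so $YKa^n=Y(a^{-n}K^+a^n)$. These sets increase, with union $YU$. If $\dot w\notin Z$, then $P\dot wM\subset Y$ by (1), so $P\dot wQ\subset YU$. By \eqref{eq bruhat}, these double cosets cover $G-Z$.
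\end{proof}

\section{The Bernstein--Casselman pairing}\label{s pairing}

\subsection{Stabilization and canonical lifts}
In this section $\pi$ is any smooth representation of $G$, and $K$ is a good subgroup. We write $\bar v$ for the image of $v\in\pi$ in $\pi_U$, and $\bar v'$ for the image of $v'\in\pi^\vee$ in $(\pi^\vee)_{U^-}$. Define an operator $t$ on $\pi^K$ by
\[
tv=\int_K\pi(ka)v\,dk ,
\]
where $K$ has volume one. Since $K$ is good, we have the usual identity \cite[Lemma 4.1.5]{Ca95}
\begin{equation}\label{eq power}
t^nv=\int_K\pi(ka^n)v\,dk\qquad(n\geq0).
\end{equation}
The space $(\pi^\vee)^K$ is the full linear dual of $\pi^K$. The transpose $t'$ of $t$ is given by the same formula as $t$, with $\pi^\vee$ and $a^{-1}$ in place of $\pi$ and $a$.

The following theorem defines the isomorphism in Theorem \ref{thm main}.

\begin{theorem}[Bernstein, Casselman; see {\cite[VI.9.1, VI.9.6]{Re10}}]\label{thm BC}\leavevmode
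\begin{enumerate}
\item For all large $n$, we have $\pi^K=\im t^n\oplus\ker t^n$, and the summands are independent of $n$. The map $v\mapsto\bar v$ is a surjection $\pi^K\to(\pi_U)^{K_M}$ with kernel $\ker t^n$. The same holds for $\pi^\vee$, $t'$ and $U^-$.
\item Let $\epsilon$ be the projection of $\pi^K$ onto $\im t^n$ along $\ker t^n$, for large $n$. Let $\epsilon'$ be the analogous projection of $(\pi^\vee)^K$. The formula
\[
\langle\bar v,\bar v'\rangle_M=\langle\epsilon v,\epsilon'v'\rangle
\qquad(v\in\pi^K,\ v'\in(\pi^\vee)^K)
\]
defines a pairing of $\pi_U$ with $(\pi^\vee)_{U^-}$ that is independent of $K$ and $a$. It induces an isomorphism $(\pi^\vee)_{U^-}\cong(\pi_U)^\vee$ of representations of $M$.
\end{enumerate}
\end{theorem}

The vectors $\epsilon v$ and $\epsilon'v'$ are the \emph{canonical lifts} of $\bar v$ and $\bar v'$. Since $t'$ is the transpose of $t$, the image of $t^n$ is orthogonal to the kernel of $(t')^n$, and the kernel of $t^n$ is orthogonal to the image of $(t')^n$. So one canonical lift is enough to compute the pairing:
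\begin{equation}\label{eq one lift}
\langle\bar v,\bar v'\rangle_M=\langle\epsilon v,v'\rangle=\langle v,\epsilon'v'\rangle .
\end{equation}

\subsection{Two properties of the projection}

\begin{lemma}\label{lem epsilon}\leavevmode
\begin{enumerate}
\item The projections $\epsilon$ commute with all morphisms of smooth representations of $G$.
\item Suppose that $\pi^K$ is finite-dimensional. For every $v\in\pi^K$ and every $n$, the vector $\epsilon v$ lies in the span of $\{t^mv:m\geq n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism commutes with $t$, so it respects $\im t^n$ and $\ker t^n$.

(2) We may assume that $n$ is large. The span $E$ in question is a $t$-stable subspace of $\im t^n$, so $t$ is injective on $E$. Since $E$ is finite-dimensional, $t^nE=E$. Thus $t^nv=t^ne$ for some $e\in E$. Then $e\in\im t^n$ and $v-e\in\ker t^n$, so $\epsilon v=e$.
\end{proof}

\section{Canonical lifts in induced representations}\label{s lifts}

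\subsection{Parabolic induction}
The elements of $\Ind_P^G\sigma$ are smooth functions $f\colon G\to\sigma$, on which $G$ acts by right translation. The support $\supp f=\{g:f(g)\neq0\}$ is closed and stable under $P$ on the left. A morphism $\phi$ of representations of $L$ induces the morphism $f\mapsto\phi\circ f$. The functor $\Ind_P^G$ is exact and preserves admissibility, and the pairing
\begin{equation}\label{eq integral}
\langle f,f'\rangle=\int_{P\backslash G}\langle f(g),f'(g)\rangle\,dg
\end{equation}
identifies $\Ind_P^G(\sigma^\vee)$ with $(\Ind_P^G\sigma)^\vee$ \cite[Proposition 2.3]{BZ77}.

We shall use the following two facts about $L$.
\begin{itemize}
\item[(A)] Every irreducible smooth representation is admissible (Jacquet; see \cite[Th\'eor\`eme VI.2.2]{Re10}).
\item[(S)] For every non-zero $h\in C_c^\infty(L)$, there is an irreducible smooth representation $\tau$ with $\tau(h)\neq0$ (the separation lemma; see \cite[2.20]{BZ76} or \cite[Chapter I, Section 4.2]{Be92}).
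\end{itemize}

\begin{lemma}\label{lem cover}
Every smooth representation $\sigma$ of $L$ is a quotient of a smooth representation $\rho$ with the following property: no non-zero vector of $\rho$ is killed by all morphisms from $\rho$ to irreducible representations.
\end{lemma}

\begin{proof}
Take $\rho=\bigoplus_{v\in\sigma}C_c^\infty(L)$, with $L$ acting by left translation. It maps onto $\sigma$ by $(h_v)\mapsto\sum_v\sigma(h_v)v$. If a component $h_{v_0}$ is non-zero, then (S) gives an irreducible $\tau$ and $\xi\in\tau$ with $\tau(h_{v_0})\xi\neq0$. The morphism $(h_v)\mapsto\tau(h_{v_0})\xi$ does not kill the given vector.
\end{proof}

\subsection{The support of a canonical lift}

\begin{proposition}\label{prop support}
Let $\sigma$ be a smooth representation of $L$, and let $K$ be a good subgroup. If $f\in(\Ind_P^G\sigma)^K$ vanishes on $Z$, then $\supp(\epsilon f)\subset YK$.
\end{proposition}

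\begin{proof}
Suppose first that $\sigma$ is irreducible. The support of $f$ lies in $G-Z$ and is compact modulo $P$. By Lemma \ref{lem cells}(3), there is an $n$ such that $\supp f\subset YKa^m$ for all $m\geq n$. By \eqref{eq power},
\[
(t^mf)(g)=\int_Kf(gka^m)\,dk ,
\]
so $\supp(t^mf)\subset YK$ for all $m\geq n$. By (A), the space $(\Ind_P^G\sigma)^K$ is finite-dimensional. Lemma \ref{lem epsilon}(2) now gives $\supp(\epsilon f)\subset YK$.

For general $\sigma$, take a surjection $q\colon\rho\to\sigma$ as in Lemma \ref{lem cover}. Induction and $K$-invariants are exact, so $f=q\circ f_1$ for some $f_1\in(\Ind_P^G\rho)^K$. Since $f$ vanishes on $ZK$, we may multiply $f_1$ by the characteristic function of $G-ZK$, and so assume that $f_1$ vanishes on $Z$.

Let $g\notin YK$. For every morphism $\phi$ from $\rho$ to an irreducible representation, the function $\phi\circ f_1$ vanishes on $Z$. So Lemma \ref{lem epsilon}(1) and the first case give
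\[
\phi\bigl((\epsilon f_1)(g)\bigr)=\bigl(\epsilon(\phi\circ f_1)\bigr)(g)=0 .
\]
Hence $(\epsilon f_1)(g)=0$. By Lemma \ref{lem epsilon}(1) again, $(\epsilon f)(g)=q\bigl((\epsilon f_1)(g)\bigr)=0$.
\end{proof}

\begin{remark}
Lemma \ref{lem epsilon}(2) fails in infinite dimension, for instance when $t$ is multiplication by $z$ on $\mathbb C[z,z^{-1}]$. This is why the proof passes through irreducible representations.
\end{remark}

\section{Matching the filtrations}\label{s matching}

We return to $\pi=\Ind_P^G\sigma$ and $\lambda=\Ind_P^G(\sigma^\vee)$, with $\sigma$ an arbitrary smooth representation of $L$.

\begin{theorem}\label{thm general}
Let $Z\subset G$ be closed with $PZQ=Z$, and let $Y=G-ZQ^-$. Put
\[
\mathcal J=\{\bar f: f\in\pi,\ f|_Z=0\}\subset\pi_U,\qquad
\mathcal J^-=\{\bar f': f'\in\lambda,\ f'|_Y=0\}\subset\lambda_{U^-} .
\]
Then $\mathcal J^-$ is the annihilator of $\mathcal J$ under $\langle\,,\rangle_M$.
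\end{theorem}

\begin{proof}
Let $f\in\pi$ vanish on $Z$ and let $f'\in\lambda$ vanish on $Y$. Choose a good $K$ fixing both. Then $f'$ vanishes on $YK$, while $\epsilon f$ is supported in $YK$ by Proposition \ref{prop support}. By \eqref{eq one lift} and \eqref{eq integral},
\[
\langle\bar f,\bar f'\rangle_M=\langle\epsilon f,f'\rangle=0 .
\]

Conversely, let $f'\in\lambda$ be such that $\bar f'$ annihilates $\mathcal J$. Choose a good $K$ fixing $f'$, and let $\chi$ be the characteristic function of $YK$. For every $f\in\pi^K$, the function $\chi f$ lies in $\pi^K$, and it vanishes on $Z$ by Lemma \ref{lem cells}(2). By \eqref{eq integral} and \eqref{eq one lift},
\[
\langle f,\chi\cdot\epsilon'f'\rangle=\langle\chi f,\epsilon'f'\rangle=\langle\overline{\chi f},\bar f'\rangle_M=0 .
\]
Since $\lambda^K$ is the dual of $\pi^K$, we get $\chi\cdot\epsilon'f'=0$. Thus $\epsilon'f'$ is a lift of $\bar f'$ that vanishes on $Y$, and $\bar f'\in\mathcal J^-$.
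\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Apply Theorem \ref{thm general} to $Z=Z_i$, which is closed by Lemma \ref{lem closed}. By \eqref{eq bruhat}, we have $G-Z=\mathcal O_{i+1}$, and $\dot u_j\in Z$ exactly when $j\leq i$. Lemma \ref{lem cells}(1) and \eqref{eq bruhat} then give $G-Y=\mathcal O_i^-$. Hence $\mathcal J=\mathcal J_{i+1}$ and $\mathcal J^-=\mathcal J_i^-$.
\end{proof}

\end{document}
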